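\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bc{\mathbf{c}}
\def\bm{\mathbf{m}}
\def\bff{\mathbf{f}}
\def\bp{\mathbf{p}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\N{{\mathbb N}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}
\def\Scal{{\mathcal S}}
\def\Mcal{{\mathcal M}}

\begin{document}
\title{A Short Proof of the Law of Large Numbers for Maximum Allocations, with Applications to Cuckoo Hashing and Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuckoo hashing and load balancing in content distribution networks both lead to allocations, that is, matchings in a bipartite graph with integer capacities on vertices and edges. Leconte, Lelarge and Massouli\'e computed the asymptotic maximum size of an allocation when the graph converges locally to a Galton-Watson tree. The answer is the infimum of an explicit functional over the solutions of a recursive distributional equation.

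We give a short, self-contained proof of their theorem, for arbitrary capacities. Every solution of the equation describes a cut, which gives the upper bound. For the lower bound, a monotone iteration with slightly random edge weights produces an allocation whose size dominates an average of the functional over approximate solutions.

The proof rests on two elementary lemmas about a single vertex. It needs no Gibbs measure, no likelihood ratio order or log-concavity, and no uniqueness of fixed points.
\end{abstract}

\section{Introduction}

On a tree, many optimization problems can be solved by passing messages along the edges. On a Galton-Watson tree, the law of these messages satisfies a recursive distributional equation (RDE), and local weak convergence \cite{AS04} suggests that this equation also governs large graphs with few short cycles. The difficulty is that the RDE may have several solutions, and that some of them give the wrong value.

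For matchings \cite{BLS13}, subgraphs with degree constraints \cite{Salez11} and orientations of hypergraphs \cite{Lelarge12}, the right solution was identified by running belief propagation (BP) for a Gibbs measure and sending the temperature to zero. Leconte, Lelarge and Massouli\'e \cite{LLM13} extended this programme to arbitrary edge capacities. Their messages are probability distributions. They show that BP preserves log-concavity and is monotone for the upshifted likelihood ratio order, deduce that it has a unique fixed point, and analyse the zero-temperature limit of this fixed point through two further operators. The limits in temperature and graph size must then be exchanged, a step for which they refer to the earlier papers. We know of no other proof for general capacities.

Our contribution is a direct proof of their main result, Theorem~\ref{th:main} below. The only operator involved is the scalar one that appears in the RDE. The theorem is stated in Section~\ref{sec:main}, its two applications are recalled in Section~\ref{sec:app}, and Section~\ref{sec:proof} contains the whole proof. The only outside results used, beyond basic integration theory, are Kolmogorov's extension theorem, L\'evy's martingale convergence theorem and Helly's selection theorem. We do not recover the convergence of BP at positive temperature, which is a separate result of \cite{LLM13}.

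Several ingredients come from earlier work. Reading a matching off two opposite messages, with continuous weights excluding ties, is Aldous's method \cite{Aldous01}. The corresponding algorithms for $b$-matchings and flows are studied in \cite{BBCZ11,GSW12}. Closest to our lower bound are the papers of Enriquez, Liu, M\'enard and Perchet \cite{ELMP24,ELMP26}; the second uses weights $1+\eps w$ with $\eps\to0$ to describe local limits of maximum matchings, for unit capacities. Monotone functions whose values obey a scalar recursion serve as messages in the work of Anantharam and Salez \cite{AS16}. As for the upper bound, Lelarge \cite{Lelarge14} turns fixed points into vertex covers of finite graphs in the case of unit capacities, and our cut extends his. The passage from an RDE to messages on the tree is standard \cite{AB05}, and the use of conditional probabilities as a local fractional solution goes back to \cite{Aldous92}. The step that we have not seen elsewhere is Lemma~\ref{lem:cross} together with inequality~\eqref{eq:edge}. It compares an explicit allocation directly with the functional in the theorem, and this is what makes uniqueness unnecessary.

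\section{Main result}\label{sec:main}

We keep the terminology of \cite{LLM13}. Each vertex $v$ of a graph $G=(V,E)$ has a vertex-constraint $b_v\in\N=\{0,1,\dots\}$, and each edge $e$ has an edge-constraint $c_e\in\N\cup\{\infty\}$. Write $\partial v$ for the set of edges at $v$. An \emph{allocation} is a vector $\bx\in\N^E$ with $x_e\le c_e$ for every edge and $\sum_{e\in\partial v}x_e\le b_v$ for every vertex. Its size is $\sum_ex_e$, and $M(G)$ is the largest possible size when $G$ is finite.

The \emph{type} $(D,W,\{C_i\}_{i=1}^D)$ of a vertex lists its degree, its constraint and the constraints of its edges. Let $\Phi^A$ and $\Phi^B$ be two laws on types, with finite positive mean degrees, that induce the same law $q$ of edge-constraints:
\[
q(c):=\frac{\EE\sum_{i\le D^A}\ind(C^A_i=c)}{\EE[D^A]}=\frac{\EE\sum_{i\le D^B}\ind(C^B_i=c)}{\EE[D^B]}.
\qquad\text{We set}\quad\kappa:=\frac{\EE[D^A]}{\EE[D^B]}.
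\]
On each side, the law $\widetilde\Phi(\cdot|c)$ of the remaining data $(\widetilde D,\widetilde W,\{\widetilde C_j\})$ of a vertex reached through an edge of constraint $C_0=c$ is defined by size-biasing: for all $h\ge0$,
\begin{equation}\label{eq:bias}
\EE\sum_{i=1}^Dh\big(C_i;D-1,W,\{C_j\}_{j\ne i}\big)=\EE[D]\sum_cq(c)\,\EE\big[h\big(c;\widetilde D,\widetilde W,\{\widetilde C_j\}\big)\,\big|\,C_0=c\big].
\end{equation}
An \emph{$A$-branch} below an edge of constraint $c$ consists of an $A$-vertex drawn from $\widetilde\Phi^A(\cdot|c)$, with independent $B$-branches below its other edges; $B$-branches are defined symmetrically. The bipartite Galton-Watson tree $T$ has a root $o$ with independent branches below its edges. Under $\EE^A$ the root is an $A$-vertex drawn from $\Phi^A$, and under $\EE^B$ it is a $B$-vertex drawn from $\Phi^B$.

A function $h(G,v)$ is \emph{local} if it depends only on a ball of fixed radius around $v$, with its sides and constraints, up to isomorphism. Finite bipartite graphs $G_n=(A_n\cup B_n,E_n)$ \emph{converge locally weakly} to $T$ if $|B_n|/|A_n|\to\kappa$ and, for every bounded local $h$, the averages of $h(G_n,\cdot)$ over $A_n$ and over $B_n$ tend to $\EE^Ah(T,o)$ and $\EE^Bh(T,o)$ respectively. The vertex-constraints are \emph{uniformly integrable} on side $A$ if
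\[
\lim_{L\to\infty}\limsup_{n\to\infty}\frac1{|A_n|}\sum_{v\in A_n}b_v\ind(b_v>L)=0,
\]
and similarly on side $B$.

Let $\mu=(\mu(c))_c$ and $\nu=(\nu(c))_c$ be families of laws on $[0,c]$, indexed by the support of $q$. Let $X_i(c)\sim\mu(c)$ and $Y_i(c)\sim\nu(c)$ be independent of each other and of the types. With $[z]_0^c=\max\{0,\min\{c,z\}\}$, the RDE reads
\begin{equation}\label{eq:rde}
Y(c)\overset{d}{=}\bigg\{\Big[\widetilde W^A-\sum_{i=1}^{\widetilde D^A}X_i(\widetilde C^A_i)\Big]_0^c\,\bigg|\,C_0^A=c\bigg\},\quad
X(c)\overset{d}{=}\bigg\{\Big[\widetilde W^B-\sum_{i=1}^{\widetilde D^B}Y_i(\widetilde C^B_i)\Big]_0^c\,\bigg|\,C_0^B=c\bigg\}.
\end{equation}
We abbreviate it as $\nu=\Psi^A(\mu)$, $\mu=\Psi^B(\nu)$. Finally, let $F(\mu,\nu)=F^A(\mu)+F^B(\nu)$, where
\begin{align*}
F^A(\mu)&=\EE\bigg[\min\Big\{W^A,\sum_{i=1}^{D^A}X_i(C^A_i)\Big\}\bigg],\\
F^B(\nu)&=\kappa\,\EE\bigg[\bigg(W^B-\sum_{i=1}^{D^B}\Big[W^B-\sum_{j\ne i}Y_j(C^B_j)\Big]_0^{C^B_i}\bigg)^+\ind\Big(W^B<\sum_{i=1}^{D^B}C^B_i\Big)\bigg].
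\end{align*}

\begin{theorem}[Law of large numbers for maximum allocations \cite{LLM13}]\label{th:main}
Suppose that $\EE[W^A]$ and $\EE[W^B]$ are finite, and that $G_n$ converges locally weakly to $T$, with vertex-constraints uniformly integrable on at least one side. Then
\[
\lim_{n\to\infty}\frac{M(G_n)}{|A_n|}=\Mcal(\Phi^A,\Phi^B):=\inf\big\{F(\mu,\nu):(\mu,\nu)\text{ solves \eqref{eq:rde}}\big\}.
\]
Moreover, the infimum is attained by an integer-valued solution.
\end{theorem}

\begin{remark}\label{rem:ui}
Uniform integrability is not written in the statement of \cite{LLM13}, but some such condition has to be understood there. Indeed, suppose $|A_n|\to\infty$ and add to $G_n$ one isolated edge whose three constraints equal $|A_n|^2$. The local limit is unchanged, while $M(G_n)/|A_n|\to\infty$.

No generality is lost in our proof. Let $M_L(G)$ be the maximum size of an allocation that avoids all vertices with $b_v>L$. Without any uniform integrability, we show that $M(G_n)/|A_n|\to\Mcal(\Phi^A,\Phi^B)$ \emph{if and only if}
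\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\limsup_{n\to\infty}\frac{M(G_n)-M_L(G_n)}{|A_n|}=0.
\end{equation}
Thus every locally convergent sequence for which the formula is true is covered.
\end{remark}

\begin{remark}
For random graphs, if the hypotheses hold almost surely then so does the conclusion; passing to subsequences gives the same statement in probability. The non-bipartite version mentioned in \cite{LLM13} is deduced from Theorem~\ref{th:main} in the appendix.
\end{remark}

\section{Applications}\label{sec:app}

We check that the theorem, as stated here, covers both uses made of it in \cite{LLM13}.

\subsection{Cuckoo hashing and hypergraph orientability}
Here $A$ is the set of items and $B$ the set of keys. An item needs $l$ units in total from $h$ random keys, at most $r$ from each, and a key can supply $k$ units. The vertex-constraints $l$ and $k$ are bounded, hence uniformly integrable, and Theorem~\ref{th:main} gives the asymptotic number of units placed per item. The orientability threshold of \cite{LLM13} combines this with a separate argument that passes from all but $o(n)$ items to all items; we do not revisit that argument. A further application to hashing is given by Walzer \cite{Walzer18}.

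\subsection{Distributed content delivery network}
Here $A$ is the set of servers, constrained by their upload capacities, and $B$ is the set of contents. Edge-constraints are infinite when contents are stored whole, and finite when coded segments are stored; both cases are allowed above. If upload capacities are independent with a common integrable law, the strong law of large numbers gives uniform integrability on side $A$ almost surely. Theorem~\ref{th:main} then gives the asymptotic load absorbed per server.

\section{Main Proof Elements}\label{sec:proof}

Here is the plan. Set
\[
\underline M=\sup_L\liminf_{n\to\infty}\frac{M_L(G_n)}{|A_n|},\qquad
\overline M=\sup_L\limsup_{n\to\infty}\frac{M_L(G_n)}{|A_n|}.
\]
After two lemmas about a single vertex (Section~\ref{sec:local}), we show that $\overline M\le F(\mu,\nu)$ for every solution of the RDE (Section~\ref{sec:upper}). We then construct an allocation from random weights in $[1-\eps,1]$ (Section~\ref{sec:weights}). Letting $\eps\to0$ yields a solution with $F(\mu,\nu)\le\underline M$ (Section~\ref{sec:limit}). Uniform integrability enters only at the very end, to remove $L$ (Section~\ref{sec:end}).

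Bold letters denote vectors, $|\by|$ is the sum of the entries of $\by$, and inequalities between vectors are entrywise. We write $u\sim v$ for adjacency. We let $I_L(v)=1$ if $v$ or one of its neighbours has vertex-constraint larger than $L$, and $I_L(v)=0$ otherwise.

\subsection{Structural properties of the local operator}\label{sec:local}

Consider one vertex, with constraint $b$ and edge-constraints $\bc=(c_1,\dots,c_d)$. For a real vector $0\le\by\le\bc$ of incoming messages, define the outgoing messages $\Scal(\by)$ and the quantity $g(\by)$ by
\[
\Scal_i(\by)=\Big[b-\sum_{j\ne i}y_j\Big]_0^{c_i},\qquad g(\by)=\big(b-|\Scal(\by)|\big)^+\,\ind(b<|\bc|).
\]
The operator $\Scal$ is non-increasing, and $F^B(\nu)=\kappa\,\EE[g(\bY)]$ at a vertex drawn from $\Phi^B$.

\begin{lemma}\label{lem:vertex}
Let $\bz=\Scal(\by)$.
\begin{itemize}
\item[(a)] If $|\by|\le b$, then $\bz\ge\by$ and $g(\by)=0$. If $|\by|<b$, then $z_i>y_i$ unless $y_i=c_i$.
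\item[(b)] If $|\by|\ge b$, then $\bz\le\by$. If $|\by|>b$, then $g(\by)=b-|\bz|$, and $z_i<y_i$ unless $z_i=0$.
\end{itemize}
In particular, $g(\by)=b\,\ind(|\by|>b)-\sum_iz_i\ind(z_i<y_i)$ in all cases.
\end{lemma}

\begin{proof}
We have $z_i=[y_i+b-|\by|]_0^{c_i}$, which gives all the comparisons between $z_i$ and $y_i$. Suppose $|\by|\le b$. Either $\bz=\bc$, and then one of the two factors of $g$ vanishes, or some $z_i$ equals $y_i+b-|\by|$, and then $|\bz|\ge b$. Suppose $|\by|>b$, so that $|\bc|>b$. Either $\bz=0$ or some $z_i$ equals $y_i+b-|\by|$, and in both cases $|\bz|\le b$.
\end{proof}

The next lemma lets the incoming messages decrease with a parameter $t$. The outgoing ones then increase, and we allocate to each edge the height at which its two messages cross.

\begin{lemma}[Crossing heights]\label{lem:cross}
Let $m_1,\dots,m_d:[0,\infty)\to\N$ be non-increasing, with $m_i\le c_i$ and $m_i(t)=0$ for $t>1$. Put
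\[
\bff(t)=\Scal(\bm(t)),\qquad x_i=\max_{t\ge0}\,\min\{m_i(t),f_i(t)\}.
\]
Then $|\bx|\le b$. If moreover no two of the $m_i$ have a common discontinuity, then for all $t\ge0$,
\begin{equation}\label{eq:cross}
\min\{b,|\bm(t)|\}=\sum_i\min\{x_i,m_i(t)\},\qquad g(\bm(t))=\sum_i\big(x_i-f_i(t)\big)^+.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_i$ attain the maximum defining $x_i$. By monotonicity, $x_i\le m_i(t)$ for $t\le t_i$ and $x_i\le f_i(t)$ for $t\ge t_i$. Hence $x_i$ lies between $m_i(t)$ and $f_i(t)$ for every $t$. If $\bx\ne0$, choose $k$ with $t_k$ smallest among the indices with $x_k>0$. Then $x_i\le m_i(t_k)$ for all $i$, and since $f_k(t_k)>0$,
\[
x_k\le f_k(t_k)\le b-\sum_{i\ne k}m_i(t_k)\le b-\sum_{i\ne k}x_i.
\]
This proves $|\bx|\le b$.

If $|\bm(t)|\le b$, Lemma~\ref{lem:vertex}(a) gives $\bm(t)\le\bx\le\bff(t)$ and $g(\bm(t))=0$, whence \eqref{eq:cross}. If $|\bm(t)|>b$, Lemma~\ref{lem:vertex}(b) gives $\bff(t)\le\bx\le\bm(t)$ and $g(\bm(t))=b-|\bff(t)|$, so it suffices to prove $|\bx|\ge b$. Let $\tau=\sup\{s\ge0:|\bm(s)|>b\}\le1$. By assumption, there is an index $k$ such that every $m_i$ with $i\ne k$ is constant near $\tau$. Choose $0\le s\le\tau<s'$ in that neighbourhood with $|\bm(s)|>b\ge|\bm(s')|$. Lemma~\ref{lem:vertex}, applied at $s'$ and at $s$, gives
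\[
x_i\ge m_i(s')=m_i(s)\quad(i\ne k),\qquad x_k\ge f_k(s)\ge b-\sum_{i\ne k}m_i(s),
\]
where the last inequality uses $b-\sum_{i\ne k}m_i(s)<m_k(s)\le c_k$. Summing gives $|\bx|\ge b$.
\end{proof}

\subsection{From solutions of the RDE to cuts}\label{sec:upper}

\begin{proposition}[Upper bound]\label{prop:upper}
Every solution $(\mu,\nu)$ of \eqref{eq:rde} satisfies $\overline M\le F(\mu,\nu)$.
\end{proposition}

\begin{proof}
The \emph{prescribed law} of a message along an edge of constraint $c$ is $\mu(c)$ from $B$ to $A$, and $\nu(c)$ from $A$ to $B$ (the point mass at $0$ if $q(c)=0$).

\smallskip\noindent\emph{A bound for finite graphs.}
For $\bp\in[0,1]^B$ and $a\in A$, let
\[
\varphi_a(\bp)=\max\Big\{\sum_{v\sim a}y_v(1-p_v):\ y_v\in\N,\ y_v\le c_{av},\ \sum_{v\sim a}y_v\le b_a\Big\}.
\]
This is a continuous convex function of $(p_v)_{v\sim a}$ with values in $[0,b_a]$. Splitting each entry of an allocation as $x_{av}=x_{av}p_v+x_{av}(1-p_v)$ shows that
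\begin{equation}\label{eq:dual}
M_L(G)\le\sum_{a\in A}\min\{L,\varphi_a(\bp)\}+\sum_{v\in B}\min\{L,b_v\}\,p_v.
\end{equation}
Fix $r\ge1$ and $v\in B$. If the ball of radius $r+1$ around $v$ is a tree, send independent messages with the prescribed laws from distance $r+1$ to distance $r$, and propagate them to $v$ with $\Scal$. Let $p^r_v$ be the probability that the messages reaching $v$ have sum larger than $b_v$. If the ball is not a tree, let $p^r_v=0$. With $\bp=\bp^r$, the summands in \eqref{eq:dual} are bounded local functions. Since propagation preserves the prescribed laws on $T$, by \eqref{eq:rde}, we obtain
\begin{equation}\label{eq:upr}
\overline M\le\EE^A[\varphi_o(\bp^r)]+\kappa\,\EE^B[b_o\,p^r_o]=\EE^A[\varphi_o(\bp^r)]+\kappa\,\EE\big[W^B\ind(|\bY|>W^B)\big].
\end{equation}

\smallskip\noindent\emph{Letting $r\to\infty$.}
Take $o\in A$. In a branch below $o$, send independent messages with the prescribed laws from generation $k+1$ to generation $k$, and propagate them towards $o$. By \eqref{eq:rde}, these constructions are consistent as $k$ varies. Kolmogorov's extension theorem therefore gives messages on the whole branch, directed towards $o$ and obeying $\Scal$, with the following property: for each $k\ge0$, given the types in the first $k$ generations, the messages from generation $k+1$ are independent with the prescribed laws. Do this independently in each branch. Let $\bX=(X_v)_{v\sim o}$ be the messages reaching $o$, and let $o$ send $\Scal_v(\bX)$ back to each neighbour $v$.

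Let $Z$ be the set of neighbours $v$ of $o$ whose incoming messages, including the one from $o$, have sum larger than $b_v$. The ball of radius $r$ around such a neighbour $v$ consists of $o$, the first $r+1$ generations of the branch of $v$, and the first $r-1$ generations of the other branches. Hence $p^r_v$ is the conditional probability of $\{v\in Z\}$ given the types in this ball. These $\sigma$-fields increase to the one generated by $T$, so L\'evy's theorem gives $p^r_v\to\PP(v\in Z\,|\,T)$ almost surely. By dominated convergence and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\lim_{r\to\infty}\EE^A[\varphi_o(\bp^r)]\le\EE^A[\varphi_o(\ind_Z)],\qquad\text{where}\quad\varphi_o(\ind_Z)=\min\Big\{b_o,\sum_{v\sim o,\,v\notin Z}c_{ov}\Big\}.
\end{equation}

\smallskip\noindent\emph{The cost of the cut.}
We claim that
\begin{equation}\label{eq:H}
\varphi_o(\ind_Z)\le\min\{b_o,|\bX|\}-\sum_{v\sim o}X_v\,\ind\big(X_v<\Scal_v(\bX)\big).
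\end{equation}
If $|\bX|\ge b_o$, the right side equals $b_o$ by Lemma~\ref{lem:vertex}(b). If $|\bX|<b_o$, it equals the sum of the $X_v$ with $X_v\ge\Scal_v(\bX)$. Every $v\notin Z$ satisfies this inequality, by Lemma~\ref{lem:vertex}(a) at $v$, and then $X_v=c_{ov}$, by Lemma~\ref{lem:vertex}(a) at $o$. This proves \eqref{eq:H}.

Let $C\sim q$, and let $X(C)$ and $Y(C)$ be independent given $C$. Using \eqref{eq:bias} and \eqref{eq:rde} on each side, the expectation of the sum in \eqref{eq:H} is
\[
\EE[D^A]\;\EE\big[X(C)\ind(X(C)<Y(C))\big]=\kappa\,\EE\sum_{i=1}^{D^B}\Scal_i(\bY)\ind\big(\Scal_i(\bY)<Y_i\big).
\]
By the last formula of Lemma~\ref{lem:vertex}, this equals $\kappa\,\EE[W^B\ind(|\bY|>W^B)]-F^B(\nu)$, which is finite. Thus
\[
\EE^A[\varphi_o(\ind_Z)]\le F^A(\mu)+F^B(\nu)-\kappa\,\EE\big[W^B\ind(|\bY|>W^B)\big],
\]
and we conclude with \eqref{eq:upr} and \eqref{eq:jensen}.
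\end{proof}

\subsection{Message passing with random weights}\label{sec:weights}

Fix $\eps\in(0,1)$, and give the edges of a locally finite bipartite graph independent weights $w_e$, uniform on $[1-\eps,1]$. Messages are now functions of a real parameter $t$. Start from $f^0_{u\to v}=0$ if $u\in B$, and $f^0_{u\to v}(t)=\min\{b_u,c_{uv}\}\ind(t\ge0)$ if $u\in A$. For $r\ge0$, set
\begin{equation}\label{eq:iter}
m^r_{u\to v}(t)=f^r_{u\to v}(w_{uv}-t),\qquad
f^{r+1}_{u\to v}(t)=\ind(t\ge0)\Big[b_u-\sum_{z\sim u,\,z\ne v}m^r_{z\to u}(t)\Big]_0^{c_{uv}}.
\end{equation}
One may think of $f_{u\to v}(t)$ as the number of units that $u$ is willing to put on the edge for a reward $t$ per unit, the two endpoints sharing a total reward $w_{uv}$.

By induction, $f^r_{u\to v}$ is non-decreasing in $t$, integer-valued, at most $\min\{b_u,c_{uv}\}$, and zero for $t<0$. So $m^r_{u\to v}$ is non-increasing in $t$ and zero for $t>1$. A second induction, using that $\Scal$ is non-increasing, shows that $f^r_{u\to v}(t)$ is non-decreasing in $r$ if $u\in B$, and non-increasing in $r$ if $u\in A$. Hence, for each $t$, it is eventually constant. The limits $f$ and $m$ have the same properties in $t$, and satisfy \eqref{eq:iter} without superscripts. Define
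\[
x_{uv}=\max_t\,\min\{m_{u\to v}(t),f_{v\to u}(t)\},
\]
and define $x^r_{uv}$ in the same way from $m^r$ and $f^r$. Only $t\ge0$ matters in the maximum, and the substitution $t\mapsto w_{uv}-t$ shows that the definition is symmetric in $u$ and $v$. Evaluating at a maximizer for $x_e$ gives $\liminf_rx^r_e\ge x_e$.

On $T$, the function $f_{u\to v}$ is determined by $c_{uv}$ and the weighted branch on the side of $u$; it does not involve $w_{uv}$. Let $\mu^\eps_t(c)$ be the law of $m_{u\to v}(t)$ when this is a $B$-branch below an edge of constraint $c$, and let $\nu^\eps_t(c)$ be its law for an $A$-branch.

\begin{proposition}[Lower bound]\label{prop:lower}
For every $\eps\in(0,1)$,
\[
\underline M\ge\int_0^1F^A(\mu^\eps_t)\,dt+\int_0^1F^B(\nu^\eps_t)\,dt.
\]
\end{proposition}

\begin{proof}
In a finite graph, $x^r_e\le c_e$ for every edge. At a vertex $v\in B$ we have $f^r_{v\to a}\le f^{r+1}_{v\to a}$, so Lemma~\ref{lem:cross}, applied to $(m^r_{a\to v})_{a\sim v}$, gives $\sum_{e\in\partial v}x^r_e\le b_v$. Thus only constraints in $A$ can be violated. Lower the entries around each $a\in A$ until its constraint holds, and set them to zero if $I_L(a)=1$. This shows that, whatever the weights,
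\[
M_L(G)\ge\sum_{a\in A}\big(1-I_L(a)\big)\min\Big\{b_a,\sum_{e\in\partial a}x^r_e\Big\}.
\]
Averaged over the weights, the summand is a bounded local function. Let $n\to\infty$, then $L\to\infty$, then $r\to\infty$. By Fatou's lemma, and by Lemma~\ref{lem:cross} at the root of $T$,
\begin{equation}\label{eq:flow}
\underline M\ge\EE^A\min\Big\{b_o,\sum_{e\in\partial o}x_e\Big\}=\EE^A\sum_{e\in\partial o}x_e.
\end{equation}

Consider an edge $e=av$ of $T$, with $a\in A$ and $v\in B$. As $w_e\le1$ and $f_{v\to a}$ vanishes on the negative axis, the substitution $t\mapsto w_e-t$ gives $\int_0^1\min\{x_e,m_{v\to a}(t)\}\,dt\le\int_0^1\min\{x_e,f_{v\to a}(t)\}\,dt$. Since $\min\{x,f\}+(x-f)^+=x$, it follows that
\begin{equation}\label{eq:edge}
x_e\ge\int_0^1\min\{x_e,m_{v\to a}(t)\}\,dt+\int_0^1\big(x_e-f_{v\to a}(t)\big)^+dt.
\end{equation}
For any non-negative function $h(e)$ of the weighted tree seen from $e$, we have
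\[
\EE^A\sum_{e\in\partial o}h(e)=\kappa\,\EE^B\sum_{e\in\partial o}h(e).
\]
Indeed, by \eqref{eq:bias}, both sides equal $\EE[D^A]$ times the mean of $h$ at an edge with constraint of law $q$ that joins an $A$-branch to a conditionally independent $B$-branch. Insert \eqref{eq:edge} into \eqref{eq:flow} and apply this identity to the second integral:
\[
\underline M\ge\int_0^1\EE^A\sum_{v\sim o}\min\{x_{ov},m_{v\to o}(t)\}\,dt+\kappa\int_0^1\EE^B\sum_{a\sim o}\big(x_{oa}-f_{o\to a}(t)\big)^+dt.
\]
Each function $f_{u\to o}$ has finitely many discontinuities. The weights $w_{uo}$ are independent, atomless, and independent of these functions. So, almost surely, no two of the functions $m_{u\to o}$ have a common discontinuity, and \eqref{eq:cross} holds at the root. Given the type of the root, the values $m_{u\to o}(t)$ are independent, with laws $\mu^\eps_t(c_{uo})$ if $o\in A$ and $\nu^\eps_t(c_{uo})$ if $o\in B$. The two terms above are therefore $\int_0^1F^A(\mu^\eps_t)\,dt$ and $\int_0^1F^B(\nu^\eps_t)\,dt$.
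\end{proof}

\subsection{Vanishing perturbation}\label{sec:limit}

\begin{proposition}[Limit $\eps\to0$]\label{prop:limit}
There is an integer-valued solution $(\mu,\nu)$ of \eqref{eq:rde} such that $F(\mu,\nu)\le\underline M$.
\end{proposition}

\begin{proof}
For families of laws on $\N$, convergence will mean convergence in total variation for each $c$. The maps $\Psi^A,\Psi^B,F^A,F^B$ are continuous in this sense: condition on the type of the vertex, which has finite degree, and use dominated convergence.

Write the weight of an edge as $1-\eps s$, with $s$ uniform on $[0,1]$. For $\eps\le t\le1-\eps$, the limiting form of \eqref{eq:iter} says that
\begin{equation}\label{eq:approx}
\nu^\eps_t=\int_0^1\Psi^A\big(\mu^\eps_{1-t-\eps s}\big)\,ds,\qquad
\mu^\eps_{1-t}=\int_0^1\Psi^B\big(\nu^\eps_{t-\eps s}\big)\,ds.
\end{equation}
For each $c$ and each $k\in\N$, the tail probabilities $\mu^\eps_t(c)([k,\infty))$ and $\nu^\eps_t(c)([k,\infty))$ are non-increasing in $t$. By Helly's selection theorem and a diagonal argument, there is a sequence $\eps_j\to0$ along which they all converge at every $t\in[0,1]$. The limits are the tails of families $\mu_t$ and $\nu_t$ of probability laws on $\N$. No mass escapes, because a message is at most the vertex-constraint of its sender, whose law does not depend on $\eps$.

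For all but countably many $t\in(0,1)$, all the limiting tails are continuous at both $t$ and $1-t$. For such $t$ and every $s\in[0,1]$, monotonicity gives $\mu^{\eps_j}_{1-t-\eps_js}\to\mu_{1-t}$ and $\nu^{\eps_j}_{t-\eps_js}\to\nu_t$. Passing to the limit in \eqref{eq:approx}, we see that $(\mu_{1-t},\nu_t)$ solves \eqref{eq:rde}. On the other hand, Proposition~\ref{prop:lower} and dominated convergence give
\[
\int_0^1F(\mu_{1-t},\nu_t)\,dt\le\underline M.
\]
Hence one of these solutions satisfies $F(\mu_{1-t},\nu_t)\le\underline M$.
\end{proof}

\subsection{Removing the truncation}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:main} and of Remark~\ref{rem:ui}]
With $(\mu,\nu)$ given by Proposition~\ref{prop:limit}, Proposition~\ref{prop:upper} yields
\[
\overline M\le\Mcal(\Phi^A,\Phi^B)\le F(\mu,\nu)\le\underline M\le\overline M.
\]
So these quantities are all equal, and the infimum is attained at $(\mu,\nu)$. Since $M_L(G)$ is non-decreasing in $L$ and at most $M(G)$, it follows that $M(G_n)/|A_n|\to\Mcal(\Phi^A,\Phi^B)$ if and only if \eqref{eq:tight} holds.

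It remains to deduce \eqref{eq:tight} from uniform integrability, say on side $A$. Delete from a maximum allocation all edges having an endpoint with constraint larger than $L$. Both endpoints of such an edge have $I_L=1$, so
\[
\frac{M(G_n)-M_L(G_n)}{|A_n|}\le\frac1{|A_n|}\sum_{v\in A_n}b_vI_L(v)\ \xrightarrow[n\to\infty]{}\ \EE^A[b_oI_L(o)].
\]
The limit tends to $0$ as $L\to\infty$, because $T$ is locally finite and $\EE[W^A]<\infty$. The same argument applies on side $B$, with an extra factor $\kappa$.
\end{proof}

\section{Appendix: non-bipartite graphs}

The variant for general graphs follows from a classical rounding argument. It is not used above.

\begin{corollary*}
Let $G_n=(V_n,E_n)$ be finite graphs with uniformly integrable vertex-constraints, converging locally weakly to the Galton-Watson tree defined by a single law $\Phi$, with $0<\EE[D]<\infty$ and $\EE[W]<\infty$. Then $2M(G_n)/|V_n|\to\Mcal(\Phi,\Phi)$.
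\end{corollary*}

\begin{proof}
Let $G'_n$ be the bipartite double cover of $G_n$. It has vertices $v'$ and $v''$ for each $v\in V_n$, edges $u'v''$ and $u''v'$ for each $uv\in E_n$, and inherited constraints. A ball of $G_n$ that is a tree lifts to two copies of itself, so Theorem~\ref{th:main} gives $M(G'_n)/|V_n|\to\Mcal(\Phi,\Phi)$. Lifting an allocation shows that $2M(G_n)\le M(G'_n)$.

Conversely, average a maximum allocation of $G'_n$ over the two copies of each edge. This gives a vector with entries in $\frac12\N$ and size $M(G'_n)/2$ that satisfies the constraints of $G_n$. We round it separately on each connected component of the graph formed by the edges with non-integer entries.

If the component has vertices of odd degree, split its edges into trails so that each such vertex is an end of exactly one trail and no other vertex is an end. Round alternately up and down along each trail, starting upwards. The size does not decrease. The sum at a vertex changes only if its degree in the component is odd. In that case the sum was not an integer and changes by $\frac12$, so the constraint still holds.

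If all degrees are even, round alternately along an Euler circuit, starting downwards. No sum at a vertex increases, and the size drops by at most $\frac12$.

Each component of the second kind contains a cycle, and these cycles are vertex-disjoint. For any $r$, at most $|V_n|/r$ of them are longer than $r$, and only $o(|V_n|)$ vertices lie on cycles of length at most $r$. The total loss is therefore $o(|V_n|)$.
\end{proof}

\end{document}
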